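\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathbb E}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.} }

\begin{document}

\title[Karatsuba's range and beyond]{Pointwise ergodic theorems along $\lfloor\exp((\log n)^c)\rfloor$:\\ Karatsuba's range and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sequence $(\lfloor\exp((\log n)^c)\rfloor)_{n\in\mathbb Z_+}$ is universally $L^p$-good for all $p\in(1,\infty]$ whenever $c\in(1,3/2)$, and also whenever $c\in[3/2,2)$ lies outside a set of Hausdorff dimension zero. Daskalakis, Mirek and Wierdl had obtained the range $c\in(1,8/7)$. We also prove variational estimates, extend the convergence to Orlicz classes, and allow slowly varying factors in the exponent.

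For $c<3/2$ we apply Vinogradov's method with a degree adapted to the frequency. For larger $c$ we add together independent copies of the phase, with random exponents and lacunary dilations, and show that the Taylor coefficients of the sum determine all the exponents.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background and statement of the main results}
In the early 1980s Bellow \cite{Bel} asked along which sequences of integers the pointwise ergodic theorem remains true.

\begin{definition}[Universally $L^p$-good sequences]
A sequence of integers $(a_n)_{n\in\mathbb Z_+}$ is \emph{universally $L^p$-good} if the averages $\frac1N\sum_{n=1}^Nf(T^{a_n}x)$ converge almost everywhere whenever $T$ is an invertible measure-preserving transformation of a probability space $X$ and $f\in L^p(X)$.
\end{definition}

Polynomial sequences \cite{B3} and the primes \cite{Wierdl} are good for all $p>1$, and Hardy field sequences of polynomial growth were studied in \cite{BKQW}. Lacunary sequences, and some slightly slower ones, fail to be good even for bounded functions \cite{MRW}. The standard test case between these regimes is $\lfloor h_c(n)\rfloor$, where
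\[
h_c(x)\coloneqq\exp\big((\log x)^c\big),\qquad c>1.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a set $\mathcal E\subseteq[3/2,2)$ of Hausdorff dimension zero such that, for every $c\in(1,2)\setminus\mathcal E$, the sequence $(\lfloor h_c(n)\rfloor)_{n\in\mathbb Z_+}$ is universally $L^p$-good for all $p\in(1,\infty]$. In particular, this holds for every $c\in(1,3/2)$.
\end{theorem}

The earlier work on these sequences is as follows.
\begin{enumerate}[label=\arabic*.,itemsep=3pt]
\item Karatsuba \cite{Kar} proved that $h_c(n)$ is equidistributed modulo one for $c\in(1,3/2)$. In the same range, Br\"udern and Perelli \cite{BP} saved a factor $\exp(-\kappa(\log N)^{3-2c})$ in the exponential sums with phase $th_c(n)$, $n\simeq N$, for frequencies down to $|t|=h_c(N)^{-1+\varepsilon}$.

\item Wierdl \cite{Wphd} proved almost everywhere convergence along a subsequence of lengths $N$ for $c\in(1,3/2)$; see the account in \cite{DMW}. This range also appears in a list of examples of good sequences in \cite[Section~6]{VNW}, under a sufficient condition on exponential sums. We know of no published verification of that condition. As explained in \cite[Section~5]{DMW}, one needs frequencies as small as $N/h_c(N)$, which Karatsuba's theorem does not reach.

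\item Daskalakis, Mirek and Wierdl \cite{DMW} treated these frequencies for $c\in(1,8/7)$, and proved Theorem~\ref{thm:main} in that range. To our knowledge this was the widest range established so far.
\end{enumerate}

The part of our argument that has no exceptional set applies to a larger class of functions.

\begin{definition}[Admissible functions]
A continuous function $h\colon[1,\infty)\to\mathbb R$ is \emph{admissible of index} $c\in(1,2)$ if $h(x)=\exp(\rho(\log x))$ for large $x$, where $\rho$ is a positive function with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For large $u$, it extends holomorphically to the disc $|z-u|<u/2$, and $|\rho(z)|\le C\rho(u)$ there, with $C$ independent of $u$.
\item $u\rho'(u)/\rho(u)\to c$ as $u\to\infty$.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:main} is contained in the next result, in which
\[
A_{N;T}^{\lfloor h\rfloor}f(x)\coloneqq\frac1N\sum_{n=1}^Nf\big(T^{\lfloor h(n)\rfloor}x\big)
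\]
and $V^r$ is the $r$-variation defined in Section~\ref{sec:not}.

\begin{theorem}\label{thm:mainq}
There is a set $\mathcal E\subseteq[3/2,2)$ of Hausdorff dimension zero with the following property. Suppose that either $h=h_c$ with $c\in(1,2)\setminus\mathcal E$, or $h$ is admissible and
\begin{equation}\label{growth}
\log h(x)=o\big((\log x)^{3/2}(\log\log x)^{-1/2}\big).
\end{equation}
Let $T$ be an invertible measure-preserving transformation of a $\sigma$-finite measure space $(X,\mu)$. Then for $p\in(1,\infty)$, $r\in(2,\infty)$ and $f\in L^p(X)$ we have
\begin{equation}\label{var}
\big\|V^r(A_{N;T}^{\lfloor h\rfloor}f:N\in\mathbb Z_+)\big\|_{L^p(X)}\le C(p,h)\frac r{r-2}\|f\|_{L^p(X)},
\end{equation}
and so the averages converge almost everywhere.

For $h=h_c$, let $\beta=1/(3-2c)$ if $c<3/2$, and let $\beta>1/(2-c)$ if $c\in[3/2,2)\setminus\mathcal E$. Then
\begin{equation}\label{orlicz}
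\mu\Big(\Big\{\sup_N|A_{N;T}^{\lfloor h\rfloor}f|>1\Big\}\Big)\le C(c,\beta)\int_X|f|\log^\beta(e+|f|)\,d\mu,
\end{equation}
and the averages converge almost everywhere whenever this integral is finite.
\end{theorem}

We add two remarks on the scope of these results.
\begin{enumerate}[label=\arabic*.,itemsep=3pt]
\item One may take $\rho(u)=u^c\vartheta(u)$ with $c\in(1,3/2)$, where $\vartheta(u)$ is $(\log u)^A$, or $\exp(A(\log u)^B)$ with $B\in(0,1)$, or an iterated logarithm. This extension was left open in \cite[Section~1.1]{DMW}. One may also take $\rho(u)=u^{3/2}(\log u)^{-A}$ with $A>1/2$.

\item We expect every $c>1$ to be good, but we do not prove this. We exhibit no particular good exponent $c\ge3/2$, and we obtain nothing for $c\ge2$ or for $p=1$. Goodness implies that $\frac1N\sum_{n\le N}e^{2\pi i\xi\lfloor h_c(n)\rfloor}$ converges for every $\xi$. For a prescribed $c\ge3/2$, even this appears to lie beyond the Vinogradov--Korobov method.
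\end{enumerate}

\subsection{Proof strategy for Theorem~\ref{thm:mainq}}
We keep the framework of \cite{DMW}, in which the averages are compared with weighted Birkhoff averages. Write $e(x)\coloneqq e^{2\pi ix}$ and
\[
\Delta_N(h)\coloneqq\sup_{\xi\in\mathbb T}\frac1N\Big|\sum_{n=1}^Ne(\xi\lfloor h(n)\rfloor)-\int_1^Ne(\xi\lfloor h(y)\rfloor)\,dy\Big|.
\]

\begin{proposition}\label{prop:mult}
\textup{(i)} If $h$ is admissible, then for some $\kappa>0$ and all large $N$,
\[
\Delta_N(h)\lesssim\exp\big(-\kappa(\log N)^3/(\log h(N))^2\big).
\]
\textup{(ii)} There is a set $\mathcal E_0\subseteq(1,2)$ of Hausdorff dimension zero such that, if $c\in(1,2)\setminus\mathcal E_0$ and $0<\chi<2-c$, then $\Delta_N(h_c)\le\exp(-(\log N)^\chi)$ for all large $N$.
\end{proposition}

The circle method with a single major arc reduces this to bounds for the quantities
\[
S_h(N,t)\coloneqq\frac1N\sum_{N<n\le2N}e(th(n)),\qquad
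\sigma_h(N)\coloneqq\sup_{N^{1/2}/h(N)\le|t|\le N}|S_h(N,t)|,
\]
where $N$ is now a large real number. The new input consists of two estimates.

\begin{proposition}\label{prop:all}
Let $h$ be admissible. There is $\kappa>0$ such that, for large $N$ and $N^{1/2}/h(N)\le|t|\le N$,
\[
|S_h(N,t)|\lesssim N^{-\kappa/\lambda^2},\qquad\text{where}\quad|t|h(N)=N^\lambda.
\]
\end{proposition}

\begin{proposition}\label{prop:typ}
Let $1<c_-<c_+<2$ and $d>0$. Let $\nu$ be a Borel probability measure on $[c_-,c_+]$ such that $\nu(I)\lesssim|I|^d$ for all intervals $I$. There is $\kappa>0$ such that, for large $N$,
\[
\int\sigma_{h_c}(N)\,d\nu(c)\lesssim\exp\big(-\kappa(\log N)^{2-c_+}\big).
\]
\end{proposition}

In \cite{DMW} one Taylor degree serves all small frequencies, and the choices this forces lead to the restriction $c<8/7$. For Proposition~\ref{prop:all} we instead take the degree proportional to $\lambda$, as in the classical treatment of zeta sums \cite[Section~8.5]{IK}. Small frequencies then become the easiest ones.

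That argument gains a factor $N^{-\kappa\lambda^2}$ after two applications of H\"older's inequality, each with exponent about $\lambda^2$. For Proposition~\ref{prop:typ} we replace one of them by a product of only about $\lambda$ independent copies of the phase, each with its own random exponent $c$. The gain survives, and the saving improves to $N^{-\kappa/\lambda}$. The difficulty is that the worst frequency depends on $c$ in an unknown way. Ratios of consecutive Taylor coefficients do not depend on the frequency, and lacunary dilations let us separate the copies.

The use of mean value theorems to bound Weyl sums of fixed degree uniformly in some coefficients, for almost all values of the others, goes back to Wooley \cite{Woo}; see also Chen and Shparlinski \cite{CS}. Our dilations are akin to the diminishing ranges used in Waring's problem.

\subsection{Organization of the paper}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:vin} contains the form of Vinogradov's method that we need. Propositions~\ref{prop:all} and~\ref{prop:typ} are proved in Section~\ref{sec:exp}, Proposition~\ref{prop:mult} in Section~\ref{sec:circle}, and Theorem~\ref{thm:mainq} in Section~\ref{sec:erg}.

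\section{Notation}\label{sec:not}
We write $[M]=\{1,\dots,M\}$ and identify $\mathbb T=\mathbb R/\mathbb Z$ with $[-1/2,1/2)$. The distance from $x$ to $\mathbb Z$ is $\|x\|$. Probability and expectation are denoted by $\mathbb P$ and $\EE$.

Constants implied by $\lesssim$ and $O(\cdot)$, and the small constant $\kappa>0$, may change from line to line. They may depend on fixed data such as $h$, $c_\pm$, $\nu$ and $p$, but never on $N$ or on a frequency. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in the same sense.

The Fej\'er kernel is $F_D(\theta)=\sum_{|m|<D}(1-|m|/D)e(m\theta)$. It has integral one and satisfies $0\le F_D(\theta)\lesssim D(1+D\|\theta\|)^{-2}$. Moreover, $F_D(\theta)\gtrsim D$ for $\|\theta\|\le1/(2D)$.

The $r$-variation of a sequence of complex numbers is
\[
V^r(z_N:N\in\mathbb Z_+)\coloneqq\sup_{J}\sup_{N_0<\dots<N_J}\Big(\sum_{j\in[J]}|z_{N_j}-z_{N_{j-1}}|^r\Big)^{1/r}.
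\]

\section{Vinogradov's method}\label{sec:vin}
For $\alpha\in\mathbb T^K$ and $M\in\mathbb Z_+$ put
\[
W_M(\alpha)\coloneqq\frac1M\sum_{y\in[M]}e(\alpha_1y+\dots+\alpha_Ky^K).
\]
We use Vinogradov's mean value theorem with explicit constants \cite[Theorem~8.21]{IK}.

\begin{theorem}\label{VMVT}
Let $K\ge2$, $m\ge1$ and $s\ge K(K+m)$ be integers. If $M\ge K^{K(1-1/K)^{-m}}$, then
\[
\int_{\mathbb T^K}|W_M|^{2s}\le2^{4sm}M^{-\frac{K(K+1)}2(1-(1-1/K)^m)}.
\]
\end{theorem}

We combine it with a standard large sieve argument. For a random vector $\alpha\in\mathbb T^K$, let
\[
Q_M(\alpha)\coloneqq\sup_{\theta\in\mathbb T^K}\mathbb P\big(\|\alpha_j-\theta_j\|\le M^{-j}\text{ for all }j\in[K]\big).
\]

\begin{lemma}[Large sieve]\label{lem:sieve}
For every $\varepsilon>0$ there are $A,A'\in\mathbb Z_+$ with the following property. If $K\ge2$, $s=AK^2$ and $\log M\ge A'K\log K$, then
\begin{equation}\label{mean}
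\int_{\mathbb T^K}|W_M|^{2s}\le M^{-K(K+1)/2+\varepsilon K^2},
\end{equation}
and every random vector $\alpha\in\mathbb T^K$ satisfies
\begin{equation}\label{sieve}
\big(\EE|W_M(\alpha)|\big)^{2s}\le M^{2\varepsilon K^2}Q_M(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Choose $A\ge2$ with $e^{1-A}\le\varepsilon/2$, and put $m=(A-1)K$. Then $4^{-A}\le(1-1/K)^m\le\varepsilon/2$. For large $A'$, Theorem~\ref{VMVT} applies and $2^{4sm}\le2^{4A^2K^3}\le M^{\varepsilon K^2/2}$. This proves \eqref{mean}.

The trigonometric polynomial $G=W_M^s$ has degree $D_j=sM^j$ in the $j$th variable. Hence $G=G*V$, where $V(\theta)=\prod_j(2F_{2D_j}-F_{D_j})(\theta_j)$. Since $\|V\|_1\le3^K$, the Cauchy--Schwarz inequality gives $|G|^2\le3^K|G|^2*|V|$.

Divide the $j$th circle into $D_j$ equal arcs. Every translate of a product of such arcs contains $\alpha$ with probability at most $Q_M(\alpha)$. The decay of the Fej\'er kernel therefore gives $\EE|V(\alpha-\theta)|\le C^KQ_M(\alpha)\prod_jD_j$ for all $\theta$, with $C$ absolute. Consequently,
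\[
\EE|W_M(\alpha)|^{2s}\le(3Cs)^KM^{K(K+1)/2}Q_M(\alpha)\int_{\mathbb T^K}|W_M|^{2s}.
\]
For large $A'$ we have $(3Cs)^K\le M^{\varepsilon K^2}$. Now \eqref{mean} and H\"older's inequality give \eqref{sieve}.
\end{proof}

The next lemma will bound $Q_M$ for sums of dilated phases. It says that slowly changing sequences with lacunary weights cannot cancel at every index.

\begin{lemma}[Separation of lacunary dilates]\label{lem:lac}
Let $k\in\mathbb Z_+$, $Z\ge2k$ and $B\ge Z^5$. Let $\JJ$ be a finite set of at least $3k+1$ consecutive integers. Suppose that $|D_{i,j}|\le m_{i,j}$ for $i\in[k]$ and $j\in\JJ$, and that
\begin{equation}\label{lachyp}
Z^{-1}m_{i,j}\le m_{i,j+1}\le Zm_{i,j},\qquad m_{i,j}\le Z\max\{|D_{i,j}|,|D_{i,j+1}|\}
\end{equation}
whenever $j,j+1\in\JJ$. Then for some $j\in\JJ$,
\[
\max_{i\in[k]}m_{i,j}B^{ij}\le2Z^2\Big|\sum_{i\in[k]}D_{i,j}B^{ij}\Big|.
\]
\end{lemma}

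\begin{proof}
Each row $(m_{i,j})_j$ is either positive or identically zero. Discard the zero rows; if none remain, the claim is trivial. Put $u_{i,j}=m_{i,j}B^{ij}$, and let $i(j)$ maximize $u_{i,j}$.

For $i>i'$, the ratio $u_{i,j}/u_{i',j}$ grows by a factor of at least $BZ^{-2}\ge Z^3$ when $j$ increases by one. Thus $i(j)$ is nondecreasing, and it takes the same value $i$ at four consecutive points $j-1,j,j+1,j+2$. For $l\in\{j,j+1\}$ and $i'\ne i$ we then have $u_{i',l}\le Z^{-3}u_{i,l}$. This follows by comparison with $l-1$ if $i'<i$, and with $l+1$ if $i'>i$.

By \eqref{lachyp}, one of these two values of $l$ satisfies $|D_{i,l}|\ge Z^{-2}m_{i,l}$. For that value,
\[
\Big|\sum_{i'}D_{i',l}B^{i'l}\Big|\ge(Z^{-2}-kZ^{-3})u_{i,l}\ge\frac{u_{i,l}}{2Z^2}.\qedhere
\]
\end{proof}

\section{Exponential sum estimates: Proofs of Propositions~\ref{prop:all} and~\ref{prop:typ}}\label{sec:exp}
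In this section and the next, $h$ is either a fixed admissible function of index $c$, in which case we put $c_-=c_+=c$, or a member of the family $\{h_c:c\in[c_-,c_+]\}$. In the second case all estimates are uniform in $c$. We assume that $N$ is large, fix $b\in(1,c_-)$, and put
\[
\LL\coloneqq\log N,\qquad\Lambda\coloneqq\frac{\log h(N)}{\log N},\qquad\tau_j(x)\coloneqq\frac{h^{(j)}(x)}{j!}.
\]
Admissibility gives $\Lambda=\LL^{c-1+o(1)}$. Hence $\Lambda\to\infty$ and $\Lambda\log\LL=o(\LL)$. In particular, $e^{O(\Lambda)}=N^{o(1)}$.

\begin{lemma}[Derivative estimates]\label{lem:der}
Let $x\in[N,2N]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $j\ge0$ we have $|\tau_j(x)|\le e^{O(\Lambda)}h(N)(2/N)^j$.
\item For $0\le j\le b\Lambda$ we have $\tau_j(x)=e^{O(\Lambda)}h(N)N^{-j}>0$.
\item If $h=h_c$ and $0\le j\le b\Lambda$, then $R_j(c,x)\coloneqq N\tau_{j+1}(x)/\tau_j(x)$ satisfies
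\[
\LL^{-1}\le R_j(c,x)\le\LL,\qquad1\le\partial_cR_j(c,x)\le\LL.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cauchy's estimates give $|\rho'(z)|\lesssim\Lambda$ and $|\rho''(z)|\lesssim\Lambda/\LL$ for $|z-\LL|\le\LL/4$. Thus $h$ is holomorphic and bounded by $e^{O(\Lambda)}h(N)$ on the disc of radius $N/2$ about $x$. This proves (i).

For (ii), put $u=\log x$ and define $H_0=e^\rho$ and $H_{j+1}=H_j'-jH_j$. Then $H_j(u)=x^jh^{(j)}(x)$. Let $\Omega_j$ be the closed disc of radius $b\Lambda+1-j$ about $u$, and put $\eta=(c_--b)/3$. On $\Omega_0$ we have $\rho'=\rho'(u)+O(\Lambda^2/\LL)=(c+o(1))\Lambda$. Hence, for some $\epsilon=O(\Lambda/\LL)$,
\begin{equation}\label{disc}
|\rho''|\le\epsilon,\qquad|\rho'-j|\ge2\eta\Lambda\qquad\text{on }\Omega_0,\quad0\le j\le b\Lambda.
\end{equation}

We claim that, for $j\le b\Lambda$, the function $H_j$ has no zeros on $\Omega_j$, and that $g_j\coloneqq H_j'/H_j-\rho'$ satisfies
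\begin{equation}\label{gron}
\epsilon+\sup_{\Omega_j}|g_j|\le\epsilon\Big(1+\frac1{\eta\Lambda}\Big)^j.
\end{equation}
The right side is at most $\epsilon e^{b/\eta}\le1$. The claim holds for $j=0$, since $g_0=0$. If it holds for $j$, then on $\Omega_j$ we have $|\rho'-j+g_j|\ge\eta\Lambda$ and
\[
H_{j+1}=(\rho'-j+g_j)H_j,\qquad g_{j+1}=g_j+\frac{\rho''+g_j'}{\rho'-j+g_j}.
\]
Cauchy's estimate gives $|g_j'|\le\sup_{\Omega_j}|g_j|$ on $\Omega_{j+1}$, and the claim follows for $j+1$. We conclude that
\begin{equation}\label{ratio}
\frac{xh^{(j+1)}(x)}{h^{(j)}(x)}=\rho'(u)-j+g_j(u)\in[\eta\Lambda,3\Lambda],\qquad0\le j\le b\Lambda.
\end{equation}
Multiplying these ratios and using $b^{-j}\le\Lambda^j/j!\le e^\Lambda$ proves (ii).

For (iii), take $\rho(z)=z^\zeta$, with $\zeta$ complex and $|\zeta-c|\le\theta/\log\LL$. Then $\rho'=(c+O(\theta)+o(1))\Lambda$ on $\Omega_0$. If $\theta>0$ is a small constant, \eqref{disc} remains true, and hence so does \eqref{gron}. As $g_j(u)$ is holomorphic in $\zeta$ and bounded by one, we get $|\partial_cg_j(u)|\lesssim\log\LL$. The derivative of \eqref{ratio} with respect to $c$ is therefore
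\[
u^{c-1}(1+c\log u)+O(\log\LL)=(c+o(1))\Lambda\log\LL.
\]
Finally, $R_j$ is \eqref{ratio} multiplied by $N/(x(j+1))$, which lies in $[1/(5\Lambda),1]$. This proves (iii).
\end{proof}

By conjugation it suffices to consider $t>0$. For $N^{1/2}/h(N)\le t\le N$, write $th(N)=N^\lambda$, so that $1/2\le\lambda\le\Lambda+1$. Put
\begin{equation}\label{param}
\begin{gathered}
\gamma\coloneqq\min\Big\{\frac1{20},\frac{b-1}4\Big\},\qquad\ell\coloneqq\lfloor\lambda\rfloor,\qquad K\coloneqq3\ell,\qquad M\coloneqq\lfloor N^{1/4}\rfloor,\\
\JJ\coloneqq\mathbb Z\cap[(1+\gamma)\ell,(1+2\gamma)\ell].
\end{gathered}
\end{equation}
Every $j\in\JJ$ is at most $b\Lambda$. For $\ell\ge1$ we have $K\log K=o(\log M)$, so Lemma~\ref{lem:sieve} is available for any fixed $\varepsilon$.

\begin{lemma}[Reduction to polynomial phases]\label{lem:red}
Fix an integer $\ell_0\ge20/\gamma$. If $\ell<\ell_0$, then $|S_h(N,t)|\lesssim N^{-\kappa}$. If $\ell\ge\ell_0$, then $|\JJ|\ge\gamma\ell/2$, and for $x\in[N,2N]$ we have
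\begin{gather}
th(x+y)=\sum_{j=0}^Kt\tau_j(x)y^j+O(N^{-1}),\qquad0\le y\le N^{1/2},\label{taylor}\\
N^{\ell/8}M^{-j}\le t\tau_j(x)\le N^{-\gamma\ell/2},\qquad j\in\JJ.\label{window}
\end{gather}
\end{lemma}

\begin{proof}
We recall van der Corput's test \cite[Theorems~5.9, 5.11 and~5.13]{Tit}. If $j\ge2$, $q=2^{j-1}$ and $0<\delta\le\phi^{(j)}\le H\delta$ on $[N,2N]$, then
\[
\frac1N\Big|\sum_{N<n\le2N}e(\phi(n))\Big|\lesssim H^{2/q}\delta^{1/(2q-2)}+N^{-2/q}\delta^{-1/(2q-2)}.
\]
If $\ell<\ell_0$, apply this to $\phi=th$ with the bounded integer $j=\lfloor\lambda+3/2\rfloor$. Lemma~\ref{lem:der}(ii) gives $\phi^{(j)}=N^{\lambda-j+o(1)}$, where $1/2<j-\lambda\le3/2$. The resulting bound is $N^{-1/(4q)+o(1)}$.

Let $\ell\ge\ell_0$, so that $\ell\ge400$ and $|\JJ|\ge\gamma\ell-1\ge\gamma\ell/2$. By Lemma~\ref{lem:der}(i), the tail of the Taylor series is at most
\[
N^{\ell+2}\sum_{j>K}(2N^{-1/2})^j\le N^{\ell+2-2K/5}\le N^{-1}.
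\]
For $j\in\JJ$, Lemma~\ref{lem:der}(ii) gives $N^{-\ell/10-1}\le t\tau_j(x)\le N^{-\gamma\ell+2}$. Since $M^{-j}\le N^{-\ell/4}$, this implies \eqref{window}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
By Lemma~\ref{lem:red} we may assume that $\ell\ge\ell_0\coloneqq\lceil20/\gamma\rceil$. Let $s=AK^2$ be given by Lemma~\ref{lem:sieve} with $\varepsilon=\gamma^2/72$.

\step{Step 1: The bilinear shift}
Shift the summation variable by $yz$, average over $y,z\in[M]$, and use \eqref{taylor}. This gives
\[
|S_h(N,t)|\lesssim\max_{N\le x\le2N}|U(x)|+N^{-1/2},\qquad
U(x)\coloneqq\frac1{M^2}\sum_{y,z\in[M]}e\Big(\sum_{j\in[K]}t\tau_j(x)y^jz^j\Big).
\]
Fix $x$ and write $p_j=t\tau_j(x)$. Let $z_1,\dots,z_{2s}$ be independent and uniform on $[M]$, and put
\[
v_j=\sum_{i\in[s]}(z_i^j-z_{s+i}^j),\qquad\alpha_j=p_jv_j,\qquad j\in[K].
\]
H\"older's inequality in $y$, followed by expansion of the power, gives $|U(x)|^{2s}\le\EE|W_M(\alpha)|$.

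\step{Step 2: Bounding the concentration}
By orthogonality, the probability of any given value of $v$ is at most the integral in \eqref{mean}. As $|v_j|\le sM^j$, the coordinate $v_j$ has at most $3sM^j$ possible values. For $j\in\JJ$ we have $p_j\ge M^{-j}$. The number of these values satisfying $\|p_jv_j-\theta_j\|\le M^{-j}$ is then at most
\[
(2sM^jp_j+3)(2M^{-j}/p_j+1)\le15sM^jp_j.
\]
Together with \eqref{window}, this shows that
\[
Q_M(\alpha)\le(15s)^KM^{\varepsilon K^2}\prod_{j\in\JJ}p_j\le M^{2\varepsilon K^2}N^{-\gamma^2\ell^2/4}.
\]
By \eqref{sieve} we obtain $|U(x)|^{4s^2}\le M^{4\varepsilon K^2}N^{-\gamma^2\ell^2/4}\le N^{-\gamma^2\ell^2/8}$. Since $s=9A\ell^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
Fix an integer $\ell_0\ge\max\{20/\gamma,180/d\}$.

\step{Step 1: Selecting the frequencies}
Let $t(c)$ be the least positive frequency at which the supremum defining $\sigma_{h_c}(N)$ is attained. By continuity and compactness, $t(c)$ exists and is a Borel function of $c$. Partition $[c_-,c_+]$ into sets $E_\ell$ according to the value of $\ell$ in \eqref{param}. Here $0\le\ell\le\LL^{c_+-1}+1$. By Lemma~\ref{lem:red}, the sets with $\ell<\ell_0$ contribute $O(N^{-\kappa})$. It suffices to prove that
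\begin{equation}\label{goal}
\int_{E_\ell}\sigma_{h_c}(N)\,d\nu(c)\le2N^{-\kappa/\ell},\qquad\ell\ge\ell_0,
\end{equation}
since summing over $\ell$ then gives the proposition.

Fix $\ell\ge\ell_0$. We may assume that the integral in \eqref{goal} is at least $N^{-1/4}$. Then $\nu(E_\ell)\ge N^{-1}$ and
\[
\delta\coloneqq\frac1{\nu(E_\ell)}\int_{E_\ell}\sigma_{h_c}(N)\,d\nu(c)\ge N^{-1/4}.
\]
We shall show that $\delta\le2N^{-\kappa/\ell}$.

\step{Step 2: Adding independent dilated phases}
Choose $c$ at random from the normalized restriction of $\nu$ to $E_\ell$. Independently, choose $x$ uniformly from $\mathbb Z\cap(N,2N]$. Put $p_j=t(c)h_c^{(j)}(x)/j!$. Let $w=\omega(c)e(p_0)$, where $\omega$ is a unimodular Borel function with $\omega(c)S_{h_c}(N,t(c))=\sigma_{h_c}(N)$. Shifting the sum by $y$ and using \eqref{taylor}, we find that
\begin{equation}\label{bias}
\EE\Big[w\,e\Big(\sum_{j\in[K]}p_jy^j\Big)\Big]=\delta+O(N^{-1/2})=\delta\big(1+O(N^{-1/4})\big)
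\end{equation}
for every integer $0\le y\le N^{1/2}$.

Put
\[
k\coloneqq\lfloor\gamma\ell/10\rfloor,\qquad Z\coloneqq\LL^4,\qquad B\coloneqq\lceil Z^5\rceil.
\]
Then $k\ge\gamma\ell/20$, $|\JJ|\ge3k+1$ and $Z\ge2k$. Also $B^k=N^{o(1)}$, because $c_+<2$. Take independent copies $(c_i,x_i,w_i,(p_{i,j})_j)$, $i\in[k]$, of the random data, and define
\[
\alpha_j\coloneqq\sum_{i\in[k]}p_{i,j}B^{ij},\qquad j\in[K].
\]
For $y\in[M]$ and $i\in[k]$ we have $B^iy\le N^{1/2}$. Independence and \eqref{bias} therefore give
\begin{equation}\label{lower}
\EE|W_M(\alpha)|\ge\Big|\frac1M\sum_{y\in[M]}\prod_{i\in[k]}\EE\Big[w_i\,e\Big(\sum_{j\in[K]}p_{i,j}(B^iy)^j\Big)\Big]\Big|\ge\frac{\delta^k}2.
\end{equation}

\step{Step 3: Recovering the exponents}
Fix $x_1,\dots,x_k$. Suppose that two tuples $(c_i),(c_i')\in E_\ell^k$ produce vectors $\alpha,\alpha'$ with $\|\alpha_j-\alpha_j'\|\le2M^{-j}$ for all $j\in[K]$. We claim that
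\begin{equation}\label{close}
|c_i-c_i'|\le N^{-\ell/9}\qquad\text{for all }i\in[k].
\end{equation}
Primes will mark the quantities belonging to the second tuple. For $j\in\JJ$, \eqref{window} shows that the real numbers $|\alpha_j|$ and $|\alpha_j'|$ are at most $kN^{-\gamma\ell/2}B^{2k\ell}\le1/4$. Hence
\begin{equation}\label{real}
|\alpha_j-\alpha_j'|\le2M^{-j},\qquad j\in\JJ.
\end{equation}

We shall apply Lemma~\ref{lem:lac} with
\[
D_{i,j}\coloneqq N^j(p_{i,j}-p_{i,j}'),\qquad q_{i,j}\coloneqq|c_i-c_i'|N^jp_{i,j}',\qquad m_{i,j}\coloneqq|D_{i,j}|+q_{i,j}.
\]
To check \eqref{lachyp}, fix $i$ and omit it from the notation. With $R_j=R_j(c,x)$ and $R_j'=R_j(c',x)$, we have
\[
D_{j+1}=R_jD_j+(R_j-R_j')N^jp_j',\qquad q_{j+1}=R_j'q_j.
\]
Since $\Lambda=\LL^{c-1}$ is monotone in $c$, Lemma~\ref{lem:der}(iii) applies to every exponent between $c$ and $c'$. The mean value theorem gives
\[
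q_j\le|D_{j+1}-R_jD_j|\le\LL q_j.
\]
As $R_j,R_j'\in[\LL^{-1},\LL]$, it follows that
\[
m_{j+1}\le2\LL m_j,\qquad m_j\le2\LL^3m_{j+1},\qquad m_j\le(\LL+2)\max\{|D_j|,|D_{j+1}|\}.
\]
Thus \eqref{lachyp} holds. Lemma~\ref{lem:lac} provides $j\in\JJ$ such that $q_{i,j}\le2Z^2N^j|\alpha_j-\alpha_j'|$ for all $i\in[k]$. By \eqref{real} and \eqref{window},
\[
|c_i-c_i'|\le4Z^2M^{-j}/p_{i,j}'\le4Z^2N^{-\ell/8},
\]
which proves \eqref{close}.

\step{Step 4: Applying the large sieve}
Condition on $x_1,\dots,x_k$. By \eqref{close}, the event in the definition of $Q_M(\alpha)$ confines each $c_i$ to a fixed interval of length $2N^{-\ell/9}$. The hypothesis on $\nu$ and the bounds $\nu(E_\ell)\ge N^{-1}$ and $\ell\ge180/d$ give
\[
Q_M(\alpha)\le\big(CN^{1-d\ell/9}\big)^k\le N^{-d\ell k/10}.
\]
Apply Lemma~\ref{lem:sieve} with $\varepsilon=d\gamma/1800$, for which $M^{2\varepsilon K^2}\le N^{d\ell k/20}$. In view of \eqref{lower}, it yields
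\[
(\delta^k/2)^{2s}\le N^{-d\ell k/20},\qquad s=9A\ell^2.
\]
Hence $\delta\le2N^{-d/(360A\ell)}$, and \eqref{goal} follows.
\end{proof}

\section{One-frequency circle method: Proof of Proposition~\ref{prop:mult}}\label{sec:circle}
We work on one dyadic block at a time. For large real $N$ and $\xi\in[-1/2,1/2)$, put
\[
\Sigma(\xi)\coloneqq\frac1N\sum_{N<n\le2N}e(\xi\lfloor h(n)\rfloor),\qquad
I(\xi)\coloneqq\frac1N\int_N^{2N}e(\xi\lfloor h(y)\rfloor)\,dy.
\]
By Lemma~\ref{lem:der} and \eqref{ratio}, the function $h$ is increasing and convex for large $x$, with $xh'(x)\ge h(x)$. Also $h(2N)=N^{o(1)}h(N)$.

\begin{lemma}[Major arc estimates]\label{lem:maj}
If $|\xi|\le N^{1/2}/h(N)$, then $|\Sigma(\xi)-I(\xi)|\lesssim N^{-1/4}$.
\end{lemma}

\begin{proof}
The total variation of $e(\xi\lfloor h(y)\rfloor)$ on $[N,2N]$ is at most $2\pi|\xi|h(2N)\le N^{1/2+o(1)}$. The sum and the integral of this function differ by at most its total variation plus $O(1)$.
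\end{proof}

\begin{lemma}[Minor arc estimates]\label{lem:min}
If $N^{1/2}/h(N)<|\xi|\le1/2$, then
\[
|I(\xi)|\lesssim N^{-1/2},\qquad|\Sigma(\xi)|\lesssim\sigma_h(N)^{1/3}+N^{-1/4}.
\]
\end{lemma}

\begin{proof}
We have $NI(\xi)=\sum_mw_me(m\xi)$, where $w_m$ is the measure of $\{y\in[N,2N]:\lfloor h(y)\rfloor=m\}$. By convexity, $w_m\le1/h'(N)\le N/h(N)$, and the weights after the first nonzero one are nonincreasing. Summation by parts gives $|I(\xi)|\lesssim(|\xi|h(N))^{-1}\le N^{-1/2}$.

Next write $e(\xi\lfloor y\rfloor)=e(\xi y)\psi(y)$, where $\psi(y)=e(-\xi(y-\lfloor y\rfloor))$. Let $G\le N^{1/2}$ be a positive integer. The trigonometric polynomial $\psi_G=\psi*F_{G^2}$ has degree less than $G^2$ and coefficients of modulus at most one. The function $\psi$ is $\pi$-Lipschitz between consecutive integers, so $|\psi(y)-\psi_G(y)|\lesssim1/G$ when $\|y\|\ge1/(2G)$. Hence, for all $y$,
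\[
|\psi(y)-\psi_G(y)|\lesssim G^{-1}(1+F_G(y)).
\]
Put $y=h(n)$, sum over $n$, and expand $\psi_G$ and $F_G$. This gives
\[
|\Sigma(\xi)|\lesssim\sum_{|m|<G^2}|S_h(N,\xi+m)|+\frac1G+\frac1G\sum_{0<|m|<G}|S_h(N,m)|\lesssim G^2\sigma_h(N)+\frac1G.
\]
Now take $G=\lceil\min\{\sigma_h(N)^{-1/3},N^{1/4}\}\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Apply Lemmas~\ref{lem:maj} and~\ref{lem:min} to the blocks $(2^{-i}N,2^{1-i}N]$ with $2\le2^i\le N^{1/2}$, and estimate the remaining part trivially. We obtain
\begin{equation}\label{dyadic}
\Delta_N(h)\lesssim N^{-1/4}+\sum_{2\le2^i\le N^{1/2}}2^{-i}\sigma_h(2^{-i}N)^{1/3}.
\end{equation}
At each of these scales the logarithm of the length is at least $\LL/2$, and $\lambda\le2\Lambda+1$. Proposition~\ref{prop:all} therefore bounds \eqref{dyadic} by $O(\exp(-\kappa\LL/\Lambda^2))$. This proves (i).

For (ii), fix rational numbers $1<c_-<c_+<2$ and $0<\chi<2-c_+$. Put $\eta_N=\exp(-(\log N)^\chi)$ and consider the series
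\begin{equation}\label{series}
\sum_{N\in\mathbb Z_+}\frac{\Delta_N(h_c)}{N\eta_N^2},\qquad c\in[c_-,c_+].
\end{equation}
Let $\nu$ be any measure as in Proposition~\ref{prop:typ}. That proposition, \eqref{dyadic} and H\"older's inequality give
\[
\int\Delta_N(h_c)\,d\nu(c)\lesssim\exp\big(-\kappa(\log N)^{2-c_+}\big).
\]
Hence \eqref{series} converges for $\nu$-almost every $c$. By Frostman's lemma \cite[Theorem~8.8]{Mat}, every Borel subset of $[c_-,c_+]$ of positive Hausdorff dimension carries such a measure. The Borel set on which \eqref{series} diverges thus has dimension zero. Let $\mathcal E_0$ be the union of these sets over the countably many choices of $c_-,c_+,\chi$.

It remains to show that convergence of \eqref{series} forces $\Delta_N(h_c)\le\eta_N$ for large $N$. The quantity $N\Delta_N(h_c)$ changes by at most $2$ when $N$ increases by one. If $\Delta_N(h_c)>\eta_N$, it follows that $\Delta_{N'}(h_c)\ge\eta_N/4$ for $N\le N'\le N+N\eta_N/4$. These indices contribute at least $1/32$ to \eqref{series}. For a convergent series this can happen for only finitely many $N$.

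Since $c_+$ may be taken arbitrarily close to $c$, this proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:mainq}}\label{sec:erg}
Put $\mathcal E=\mathcal E_0\cap[3/2,2)$. Under either hypothesis of the theorem, Proposition~\ref{prop:mult} gives
\begin{equation}\label{decay}
\Delta_N(h)\lesssim_a(\log2N)^{-a}\qquad\text{for every }a>0.
\end{equation}
The deduction of \eqref{var} from this bound follows the lines of \cite[Section~6]{DMW}.

Choose a large $x_0$ and replace $h$ on $[0,x_0]$ by the linear function $xh(x_0)/x_0$. The new function is an increasing convex bijection of $[0,\infty)$, and $\Delta_N(h)$ changes by $O(1/N)$. The averages change by a sequence that tends to zero and whose total variation is bounded by a constant times a finite sum of functions $|f|\circ T^m$. It therefore suffices to treat the new $h$. Write
\[
A_N\coloneqq A_{N;T}^{\lfloor h\rfloor},\qquad B_Nf\coloneqq\frac1N\int_0^Nf\circ T^{\lfloor h(y)\rfloor}\,dy,\qquad E_N\coloneqq A_N-B_N.
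\]

\step{Step 1: The weighted averages}
Let $\mathsf M_mf=\frac1m\sum_{i=0}^{m-1}f\circ T^i$. These Birkhoff averages satisfy the weak type $(1,1)$ maximal inequality and the variational inequality
\begin{equation}\label{birk}
\|V^r(\mathsf M_mf:m\in\mathbb Z_+)\|_{L^p}\lesssim_p\frac r{r-2}\|f\|_{L^p};
\end{equation}
see \cite[Theorem~B]{JKRW}. We transfer both to $B_N$ by a monotonicity argument, as in \cite[Lemma~2]{MTZ}.

The function $\varphi_N=\min\{h^{-1},N\}$ is concave. Thus the weights $w_m=\varphi_N(m+1)-\varphi_N(m)$ are nonincreasing, and their sum is $N$. Summation by parts gives
\[
B_Nf=\frac1N\sum_{m\ge0}w_mf\circ T^m=\sum_{m\ge1}\pi_N(m)\mathsf M_mf,\qquad\pi_N(m)\coloneqq\frac{m(w_{m-1}-w_m)}N.
\]
Here $\pi_N$ is a probability distribution on $\mathbb Z_+$, and
\[
\sum_{m\le Y}\pi_N(m)=\frac{(Y+1)\varphi_N(Y)-Y\varphi_N(Y+1)}N,\qquad Y\in\mathbb Z_+.
\]
This expression is continuous in real $N>0$. It equals $1$ for $N\le h^{-1}(Y)$, then equals $(Y+1)h^{-1}(Y)/N-Y$ up to $N=h^{-1}(Y+1)$, and is a nonnegative multiple of $1/N$ afterwards. It is therefore nonincreasing in $N$.

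Consequently the quantile $m_N(u)$ of $\pi_N$ is nondecreasing in $N$ for each $u\in(0,1)$. Since $B_Nf=\int_0^1\mathsf M_{m_N(u)}f\,du$, Minkowski's inequality gives the pointwise bounds
\begin{equation}\label{dom}
V^r(B_Nf:N\in\mathbb Z_+)\le V^r(\mathsf M_mf:m\in\mathbb Z_+),\qquad\sup_N|B_Nf|\le\sup_m|\mathsf M_mf|.
\end{equation}

\step{Step 2: The error operators}
The spectral theorem gives $\|E_N\|_{L^2\to L^2}\le\Delta_N(h)+1/N$. On $L^1$ and $L^\infty$ the norm of $E_N$ is at most $2$. By interpolation and \eqref{decay}, we have $\|E_N\|_{L^p\to L^p}\lesssim_a(\log2N)^{-a}$ for every $a>0$. The definitions also give $\|E_{N+1}-E_N\|_{L^p\to L^p}\le4/N$.

Let $q=\min\{p,2\}$, and choose $\theta\in(0,1)$ with $(1-\theta)q>1$. For $k\ge0$ put
\[
N_k=\lfloor\exp(k^\theta)\rfloor,\qquad v_k=\sum_{N_k\le N<N_{k+1}}|E_{N+1}f-E_Nf|.
\]
Then $\|E_{N_k}f\|_{L^p}\lesssim(k+1)^{-2}\|f\|_{L^p}$ and $\|v_k\|_{L^p}\lesssim(k+1)^{\theta-1}\|f\|_{L^p}$. Writing $E_Nf=E_{N_k}f+(E_Nf-E_{N_k}f)$ for $N_k\le N<N_{k+1}$, we see that
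\[
V^2(E_Nf:N\in\mathbb Z_+)\lesssim\sum_k|E_{N_k}f|+\Big(\sum_kv_k^2\Big)^{1/2}.
\]
The $L^p$ norm of the right side is at most
\[
\sum_k\|E_{N_k}f\|_{L^p}+\Big(\sum_k\|v_k\|_{L^p}^q\Big)^{1/q}\lesssim\|f\|_{L^p}.
\]
Since $V^r\le V^2$, this estimate together with \eqref{birk} and \eqref{dom} proves \eqref{var}. A sequence of finite $r$-variation converges, so almost everywhere convergence follows. On a probability space $L^\infty\subseteq L^2$, and Theorem~\ref{thm:main} follows as well.

\step{Step 3: The Orlicz estimate}
Let $h$ and $\beta$ be as in the last part of the theorem. By Proposition~\ref{prop:mult} we have $\|E_{2^k}\|_{L^2\to L^2}\lesssim1/t_k$, where $t_k=\exp(\kappa k^{1/\beta})$. We may assume that $f\ge0$, in which case $\sup_NA_Nf\le2\sup_kA_{2^k}f$. Put $f_k=f\mathbf 1_{\{f\le t_k\}}$. Then
\[
A_{2^k}f\le B_{2^k}f+|E_{2^k}f_k|+A_{2^k}(f-f_k).
\]
The supremum of the first term is of weak type $(1,1)$, by \eqref{dom}. For the other two terms we have
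\begin{gather*}
\sum_k\|E_{2^k}f_k\|_{L^2}^2\lesssim\sum_kt_k^{-1}\|f\|_{L^1}\lesssim\|f\|_{L^1},\\
\sum_k\|A_{2^k}(f-f_k)\|_{L^1}=\int_Xf\cdot\#\{k\ge0:t_k<f\}\,d\mu\lesssim\int_Xf\log^\beta(e+f)\,d\mu.
\end{gather*}
Chebyshev's inequality now gives \eqref{orlicz}.

Finally, suppose that the integral in \eqref{orlicz} is finite. The truncations $f\mathbf 1_{\{|f|\le n\}}$ belong to $L^2$, so their averages converge almost everywhere. Apply \eqref{orlicz} to $\varepsilon^{-1}f\mathbf 1_{\{|f|>n\}}$ and let $n\to\infty$. By dominated convergence,
\[
\limsup_{N,N'\to\infty}|A_Nf-A_{N'}f|\le2\varepsilon
\]
almost everywhere. As $\varepsilon>0$ is arbitrary, the averages of $f$ converge almost everywhere. \qed

\end{document}
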